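\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\def\RR{\mathbb{R}}
\def\TT{\mathbb{T}}
\def\cP{\mathcal{P}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\begin{center}
{\Large\bf Thermoacoustic tomography with memory\\[.2em] from one elementary Carleman estimate}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\renewcommand{\abstractname}{}
\begin{abstract}
\noindent{\sc Abstract.} We give short proofs of the uniqueness, stability and reconstruction theorems of Acosta and Palacios for thermoacoustic tomography in a medium with memory. Uniqueness in the sharp time follows from a single Carleman inequality, proved by integration by parts. In place of Tataru's pseudodifferential estimate we use a Gaussian transform centered just before the wave front, which turns the memory into a bounded term of an elliptic equation. Stability and the convergence of the Neumann series then follow from Egorov's theorem and an energy identity. Along the way we correct the definition of the time reversal operator and two hypotheses.
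\end{abstract}

\noindent{\it Key words:} Thermoacoustic tomography; memory; unique continuation; Carleman estimates; time reversal

\section{Introduction}

Tissue absorbs ultrasound at a rate that depends on the frequency, and in the time domain this gives the wave equation a memory. Acosta and Palacios \cite{AP} studied thermoacoustic tomography for the model
\begin{equation}\label{ivp}
\left\{\begin{array}{l}
P_\Phi u:=u_{tt}-c^2\Delta u+au_t+bu+\Phi*u=0\quad\text{in }(0,T)\times\RR^n,\\
u|_{t=0}=f,\qquad u_t|_{t=0}=-af,
\end{array}\right.
\end{equation}
where $\Phi*u=\int_0^t\Phi(t-s,x)u(s,x)\,ds$. Throughout, $\Omega\subset\RR^n$ is a bounded open set with smooth boundary, $a,b,c$ are smooth real functions of $x$, $c\geq c_0>0$, the real kernel $\Phi$ is continuous, and $a=b=c-1=\Phi=0$ outside $\overline\Omega$. The inverse problem asks for $f\in H^1_0(\Omega)$ from
$$\Lambda_\Phi f=u|_\Sigma,\qquad \Sigma=(0,T)\times\partial\Omega .$$
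When $\Omega$ is foliated by convex surfaces, the results of \cite{AP} are that $\Lambda_\Phi$ is injective, that its inverse is bounded, and that $f$ is the sum of a Neumann series. Our Theorems 1--4 correspond to Theorems 1--4 of the arXiv version of \cite{AP}, to which all our comments refer.

Without attenuation these questions were answered by Stefanov and Uhlmann \cite{SU09,SU11}, who also used convex foliations to recover the sound speed \cite{SU13}. The damped equation was treated by Homan \cite{Homan}, Palacios \cite{Pal}, and Haltmeier and Nguyen \cite{HN}. With memory, the main difficulty is unique continuation. The proof in \cite{AP} follows Bukhgeim, Dyatlov and Uhlmann \cite{BDU}. It combines a Carleman estimate up to the boundary with Tataru's pseudodifferential Carleman estimate \cite{Tat}, uses an argument from \cite{BDU} to carry the convolution through the latter, and iterates over thin layers. The same scheme is used in the recent papers \cite{AP2,PR}. Stability and reconstruction are then obtained in \cite{AP} by perturbing the microlocal estimates of \cite{SU11,Homan,Pal}.

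The proof given here uses none of these results. Its main step is Lemma \ref{timelike}, on continuation across a timelike surface. There we reduce the wave equation to an elliptic one by a Gaussian transform in time, a device due to Lerner \cite{Ler} and Robbiano \cite{Rob}. In \cite{Rob,H92} this device gives continuation with a non-sharp speed, and the sharp speed was reached in \cite{Tat} by a new type of estimate (see also \cite{LL}). We make two observations. First, if the Gaussian is centered slightly \emph{before} the surface, the trivial bound on the transform is the reciprocal of an elliptic Carleman weight as soon as the surface is timelike. This gives the sharp speed. Second, the memory only involves Gaussians with earlier centers, so it is absorbed by taking a supremum over the center. The center thus plays the role of Dafermos' history variable \cite{Daf}. The remaining ingredients adapt known ideas, which are credited where they appear. Apart from textbook facts, we quote only Egorov's theorem and the regularity of the Dirichlet problem for the free wave equation.

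The two uniqueness theorems are proved under the hypotheses of \cite{AP} or weaker ones. In the other two, the observation time required in \cite{AP} for $a\neq0$ is halved. Three points in their printed statements need attention.
\begin{itemize}
\item The time reversal must start from an extension of the data adapted to the potential. With the harmonic extension the reconstruction theorem is false (see the Appendix).
\item The sign imposed on $\Phi$ in \cite{AP} is opposite to the one used in the proof of reconstruction there. Our Theorem \ref{recon} covers the sign used in that proof and, with an exponential factor in the time reversal, every kernel (Remark \ref{sign}).
\item The explicit observation times in \cite{AP} need not suffice for stability when the center of the foliation lies outside $\overline\Omega$ (Remark \ref{times}).
\end{itemize}

Section 2 collects the facts we need on the direct problem and the geometry. Uniqueness is proved in Section 3, stability in Section 4, and the reconstruction formula in Section 5.

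\section{Preliminaries}

\subsection{Direct problem}\label{direct}

Consider $z_{tt}-c^2\Delta z+Bz=F\in L^2$ on $\RR^n$, on a torus, or on $\Omega$ with zero Dirichlet data. Here $Bz$ is a sum of products and time convolutions of $z$ and $z_t$ with bounded coefficients. Duhamel's formula turns the Cauchy problem into a Volterra equation in $H^1\times L^2$. Picard iteration gives a unique solution in $C([0,T];H^1)\cap C^1([0,T];L^2)$, depending continuously on the data. Each iterate respects the light cones of $c^{-2}dx^2$, so the speed of propagation is finite. For $P_\Phi$ on a torus the same argument works in $L^2\times H^{-1}$, because $a$ is smooth.

If $u$ solves \eqref{ivp}, then $\bar u=\int_0^tu\,ds$ solves
\begin{equation}\label{ubar}
P_\Phi\bar u=0,\qquad \bar u|_{t=0}=0,\qquad \bar u_t|_{t=0}=f .
\end{equation}
This problem makes sense for every $f\in L^2(\Omega)$, and we set $\bar\Lambda_\Phi f=\bar u|_\Sigma$. Thus $\bar\Lambda_\Phi f=\int_0^t\Lambda_\Phi f\,ds$ for $f\in H^1_0(\Omega)$.

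In $\Omega^e=\RR^n\setminus\overline\Omega$, both $u$ and $\bar u$ are finite energy solutions of $z_{tt}=\Delta z$ with zero initial data. Such a solution vanishes if $z|_\Sigma=0$. More generally, by \cite{LLT} applied in the intersection of $\Omega^e$ with a large ball,
\begin{equation}\label{llt}
E^e(z):=\int_{\Omega^e}\big(|\nabla z|^2+|z_t|^2\big)(T,x)\,dx\leq C\|z|_\Sigma\|^2_{H^1(\Sigma)} .
\end{equation}

\subsection{Convexity and observation times}

Let $g$ be a smooth Riemannian metric on $\RR^n$; for \eqref{ivp} it is $g=c^{-2}dx^2$. We write $\nabla^2$ for the Hessian. The level sets of a function $\rho$ with $d\rho\neq0$ are \emph{strictly convex} if $\nabla^2\rho$ is negative definite on $\ker d\rho$. Put
$$T_0=\max_{\overline\Omega}\dist_g(\cdot,\partial\Omega),\qquad T_1=\sup\{\text{lengths of geodesics contained in }\overline\Omega\},$$
so that $T_1\geq2T_0$. We shall also consider speeds for which there is a point $x_0\in\RR^n$ with
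\begin{equation}\label{herglotz}
\alpha:=\min_{\overline\Omega}\big(1-c^{-1}(x-x_0)\cdot\nabla c\big)>0 .
\end{equation}
In that case let $R_\Omega$ and $r_\Omega$ be the maximum and the minimum of $|x-x_0|$ on $\overline\Omega$, and $D_\Omega=R_\Omega-r_\Omega$. A unit speed geodesic satisfies $\dot x=c^2\xi$, $\dot\xi=-c^{-1}\nabla c$ and $|\xi|=c^{-1}$. Hence, in $\overline\Omega$,
\begin{equation}\label{virial}
\frac{d}{dt}\,\frac{|x-x_0|^2}{2}=c^2(x-x_0)\cdot\xi,\qquad \frac{d}{dt}\big((x-x_0)\cdot\xi\big)\geq\alpha .
\end{equation}
In particular, the level sets of $-|x-x_0|$ are strictly convex in $\overline\Omega\setminus\{x_0\}$.

\section{Uniqueness}

In this section we allow the more general operator
$$\cP u=u_{tt}-\Delta_gu+au_t+X\cdot\nabla u+bu+\int_0^\infty\Phi(r,x)u(t-r,x)\,dr ,$$
where $a,X,b$ are bounded functions of $x$ and $\Phi$ is bounded. We set $\Phi=0$ for $r>T$ and extend solutions by zero to $t<0$. Then $\cP$ commutes with time translations and includes $P_\Phi$ as a special case.

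Call $u\in H^1((0,T)\times\RR^n)$ \emph{invisible} if
$$\cP u=0\ \text{ in }(0,T)\times\RR^n,\qquad u|_{t=0}=0,\qquad u=0\ \text{ for }x\notin\overline\Omega .$$
By Section \ref{direct}, $\bar u$ is invisible when $\Lambda_\Phi f=0$. So is the extension by zero of any solution in $H^2((0,T)\times\Omega)$ with $u|_{t=0}=0$ and $u=\partial_\nu u=0$ on $\Sigma$.

\begin{theorem}\label{uniq1}
Suppose that $\rho=\dist_g(\cdot,\partial\Omega)$ is smooth, with strictly convex level sets, on the part of $\overline\Omega$ where $\rho<\min(T,T_0)$. Then every invisible solution vanishes for $t<T-\rho(x)$. In particular, $\Lambda_\Phi f=0$ implies $f=0$ in $\{\rho<T\}$, and $f\equiv0$ if $T\geq T_0$.
\end{theorem}

\begin{theorem}\label{uniq2}
Suppose that $g=c^{-2}dx^2$ and that \eqref{herglotz} holds. Then every invisible solution vanishes for $t<T-c_0^{-1}(R_\Omega-|x-x_0|)$. In particular, $\Lambda_\Phi f=0$ implies $f=0$ in $\{|x-x_0|>R_\Omega-c_0T\}$, and $f\equiv0$ if $T\geq c_0^{-1}D_\Omega$.
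\end{theorem}

Both theorems rest on the following special case of H\"ormander's Carleman estimate \cite[Chapter VIII]{H63}. We apply it once to a Riemannian metric and once to a Lorentzian one. Given a weight $\varphi$, write
$$\|w\|_{\lambda,S}=\big\|e^{\lambda\varphi}(|w|+|\partial w|)\big\|_{L^2(S)},$$
where $\partial w$ is the vector of all first partial derivatives.

\begin{lemma}\label{carleman}
Let $G$ be a smooth metric of any signature near $z_*\in\RR^d$, let $\varphi$ be smooth and real, and let $\mu\in\RR$. Assume that at $z_*$, with derivatives taken with respect to $G$,
\begin{equation}\label{weight}
\nabla^2\varphi-\mu G\ \text{ is positive definite},\qquad (\nabla^2\varphi+\mu G)(\nabla\varphi,\nabla\varphi)>0 .
\end{equation}
If $N'\Subset N$ are sufficiently small neighborhoods of $z_*$, there is $C$ such that
\begin{equation}\label{car}
\lambda^{1/2}\|w\|_{\lambda,N}\leq C\|e^{\lambda\varphi}\Delta_Gw\|_{L^2(N)}+C\lambda^{1/2}\|w\|_{\lambda,N\setminus N'}
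\end{equation}
for all large $\lambda$ and all $w\in H^1(N)$ with $\Delta_Gw\in L^2(N)$.
\end{lemma}

\begin{proof}
We may take $w$ real. Suppose first that $w\in C_0^\infty(N)$, and put
$$v=e^{\lambda\varphi}w,\qquad q=G(\nabla\varphi,\nabla\varphi),\qquad Yv=2G(\nabla\varphi,\nabla v)+(\Delta_G\varphi-2\mu)v .$$
Then $e^{\lambda\varphi}\Delta_Gw+2\mu\lambda v=(\Delta_Gv+\lambda^2qv)-\lambda Yv$. Integration by parts against the volume form of $G$ gives
\begin{align*}
-\int\Delta_Gv\;Yv&=2\int(\nabla^2\varphi-\mu G)(\nabla v,\nabla v)-\frac12\int(\Delta_G^2\varphi)\,v^2,\\
-\int qv\;Yv&=2\int(\nabla^2\varphi+\mu G)(\nabla\varphi,\nabla\varphi)\,v^2 .
\end{align*}
Keep only the cross term in the square of $(\Delta_Gv+\lambda^2qv)-\lambda Yv$. If $N$ is small, \eqref{weight} yields
$$\lambda\|\partial v\|^2+\lambda^3\|v\|^2\leq C\|e^{\lambda\varphi}\Delta_Gw\|^2+C\lambda^2\|v\|^2 .$$
For large $\lambda$ the last term is absorbed, and so $\lambda^{1/2}\|w\|_{\lambda,N}\leq C\|e^{\lambda\varphi}\Delta_Gw\|$. By Friedrichs' mollifier lemma this extends to compactly supported $w\in H^1(N)$ with $\Delta_Gw\in L^2$. Applying it to $\chi w$, with $\chi\in C_0^\infty(N)$ equal to $1$ on $N'$, gives \eqref{car}.
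\end{proof}

The next lemma needs no convexity. For $\Phi=0$ it is a case of Tataru's theorem \cite{Tat}.

\begin{lemma}\label{timelike}
Let $V$ be a neighborhood of $x_*$, and let $\sigma\in C^\infty(V)$ satisfy $\sigma(x_*)<\tau$ and $k:=|d\sigma(x_*)|_g>1$. If $u\in H^1((-\infty,\tau)\times V)$ solves $\cP u=0$ and vanishes for $t<\sigma(x)$, then $u$ vanishes near $(\sigma(x_*),x_*)$.
\end{lemma}

\begin{proof}
\emph{The weight.} Translate time so that $\sigma(x_*)=\epsilon>0$. This does not change the derivatives of $\sigma$. With a new variable $s$, let
$$G=ds^2+g,\qquad \varphi(s,x)=\tfrac12\big(\sigma(x)^2-s^2\big)-\epsilon\big(s^2+|x-x_*|^2\big).$$
At $(0,x_*)$ we have $\nabla\varphi=\epsilon\nabla\sigma$ and $\nabla^2\varphi=d\sigma\otimes d\sigma-ds^2+O(\epsilon)$. Therefore
\begin{gather*}
\nabla^2\varphi+kG=d\sigma\otimes d\sigma+(k-1)ds^2+kg+O(\epsilon),\\
(\nabla^2\varphi-kG)(\nabla\varphi,\nabla\varphi)=\epsilon^2\big(k^4-k^3+O(\epsilon)\big).
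\end{gather*}
Since $k>1$, we can fix $\epsilon$ so small that \eqref{weight} holds with $\mu=-k$.

\emph{The transform.} Choose $\tau'\in(\epsilon,\tau)$ and shrink $V$ so that $0<\sigma$ and $\sup\sigma<\tau'$ on $V$. Multiply $u$ by a smooth function of $t$ which is $1$ for $t\leq\tau'$ and $0$ near $[\tau,\infty)$, and call the product $u$ again. Now $u\in H^1(\RR\times V)$ and $F:=\cP u\in L^2(\RR\times V)$ have bounded support in $t$, and $F=0$ for $t<\tau'$. For $r\geq0$ and $\lambda>0$ define
$$U_r(s,x)=\int e^{-\lambda(t+r-is)^2/2}\,u(t,x)\,dt,$$
and define $F_r$ from $F$ in the same way. The transform takes $\partial_t$ to $-i\partial_s$, and takes $u(t-r',x)$ to $U_{r+r'}$. Hence
\begin{equation}\label{elliptic}
\Delta_GU_r=-ia\,\partial_sU_r+X\cdot\nabla U_r+bU_r+\int_0^T\Phi(r',x)\,U_{r+r'}\,dr'-F_r .
\end{equation}
The kernel has modulus $e^{\lambda(s^2-(t+r)^2)/2}$. Also $t+r\geq\sigma(x)>0$ on $\supp u$, and $t+r\geq\tau'$ on $\supp F$. So there is $m\in L^2(V)$, independent of $r$ and $\lambda$, such that
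\begin{equation}\label{trivial}
e^{\lambda\varphi}\big(|U_r|+|\partial U_r|\big)\leq e^{-\lambda\epsilon(s^2+|x-x_*|^2)}m(x),\qquad
e^{\lambda\varphi}|F_r|\leq e^{-\lambda(\tau'^2-\sigma^2)/2}m(x).
\end{equation}

\emph{The gain.} Take $N'\Subset N\subset\RR\times V$ as in Lemma \ref{carleman}, and let $M=\sup_{r\geq0}\|U_r\|_{\lambda,N}$, which is finite by \eqref{trivial}. Apply \eqref{car} to each $U_r$ and take the supremum. By \eqref{elliptic} and \eqref{trivial}, there is $\kappa>0$ such that
$$\lambda^{1/2}M\leq CM+C\lambda^{1/2}e^{-\kappa\lambda}.$$
Thus $M\leq Ce^{-\kappa\lambda}$ for large $\lambda$. On a smaller neighborhood $I\times V'$ of $(0,x_*)$ we have $\varphi\geq(\epsilon^2-\kappa)/2$. Setting $\theta=(\epsilon^2+\kappa)^{1/2}>\epsilon$ and taking the trace at $s=0$, we obtain
\begin{equation}\label{gain}
\Big\|\int_0^\infty e^{-\lambda t^2/2}u(t,\cdot)\,dt\Big\|_{L^2(V')}\leq C\|U_0\|_{H^1(I\times V')}\leq Ce^{-\lambda\theta^2/2}.
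\end{equation}

\emph{Conclusion.} We end, as in \cite{Tat}, with the Phragm\'en--Lindel\"of principle. For $\psi\in L^2(V')$ let $y(t)=\int u(t,x)\psi(x)\,dx$ and
$$H(\lambda)=\int_0^\theta e^{\lambda(\theta^2-t^2)/2}\,y(t)\,dt .$$
This is an entire function of exponential type, bounded for $\operatorname{Re}\lambda\leq0$. It is bounded on the positive axis by \eqref{gain}, since the same integral over $(\theta,\infty)$ is bounded there. Phragm\'en--Lindel\"of in the two remaining quadrants shows that $H$ is bounded, hence constant. Letting $\lambda\to-\infty$ gives $H=0$. So $y$ is orthogonal on $(0,\theta)$ to all polynomials in $t^2$, and vanishes there. Therefore $u=0$ in $(-\infty,\theta)\times V'$, which is a neighborhood of $(\epsilon,x_*)$.
\end{proof}

At $t=0$ the extension by zero need not solve the equation, and this is the only place where convexity is used. The argument is the classical one of Bukhgeim and Klibanov \cite{BK}; compare \cite{BDU}.

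\begin{lemma}\label{initial}
Let $u$ be invisible. Let $\rho$ be smooth near $x_*$, with $d\rho\neq0$ and strictly convex level sets. If $u$ vanishes near $(0,x_*)$ on the side $\rho(x)<\rho(x_*)$, then it vanishes near $(0,x_*)$.
\end{lemma}

\begin{proof}
Let $\psi=e^{\beta(\rho(x_*)-\rho)}-1$. Its Hessian at $x_*$ is $\beta(\beta\,d\rho\otimes d\rho-\nabla^2\rho)$. For large $\beta$ this is positive definite, and so exceeds $\mu g$ for some $\mu>0$. Put
$$G=g-dt^2,\qquad\varphi(t,x)=\psi(x)-\epsilon\big(t^2+|x-x_*|^2\big).$$
At $(0,x_*)$ we have $\nabla^2\varphi-\mu G=(\nabla^2\psi-\mu g)+\mu\,dt^2+O(\epsilon)$, and $\nabla\varphi=\nabla\psi$ is a nonzero spatial vector. Hence \eqref{weight} holds for small $\epsilon>0$.

For this proof only, extend $u$ as an odd function of $t$. Since $u|_{t=0}=0$, the extension is in $H^1$, and $\Delta_Gu$ is the odd extension of its restriction to $t>0$. The equation gives
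$$|\Delta_Gu|\leq C\Big(|u|+|\partial u|+\int_{|t'|<|t|}|u(t',x)|\,dt'\Big).$$
Take a small product neighborhood $N=(-\eta,\eta)\times V$. Because $\varphi$ decreases in $|t|$, we get $\|e^{\lambda\varphi}\Delta_Gu\|_{L^2(N)}\leq C\|u\|_{\lambda,N}$. On $N\cap\supp u$ we have $\psi\leq0$, so $\varphi\leq-\kappa<0$ on $(N\setminus N')\cap\supp u$. Now \eqref{car} gives $\|u\|_{\lambda,N}\leq Ce^{-\kappa\lambda}$ for large $\lambda$. Hence $u=0$ in $N\cap\{\varphi>-\kappa\}$.
\end{proof}

One application of each lemma now gives the global result. The surfaces used in its proof are those of \cite[Lemma 2]{AP}.

\begin{proposition}\label{global}
Let $\rho\in C(\RR^n)$ be nonnegative on $\overline\Omega$, and let $0<\ell\leq T$. Suppose that $\rho$ is smooth near each point of $\overline\Omega\cap\{\rho<\ell\}$, and that at these points $|d\rho|_g\geq1$ and the level sets are strictly convex. Then the support of an invisible solution does not meet $\{\rho<\ell,\ t+\rho<T\}$.
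\end{proposition}

\begin{proof}
Let $u$ be invisible. The set $Z=\{x:(0,x)\in\supp u\}$ is a compact subset of $\overline\Omega$. Put $\rho_0=\min(\ell,\min_Z\rho)$, with $\rho_0=\ell$ if $Z$ is empty. We claim that
\begin{equation}\label{claim}
\supp u\cap\{\rho<\rho_0,\ t+\rho<T\}=\emptyset .
\end{equation}
Otherwise, for some $\delta>0$, the function $h=t+\rho+\delta/(\rho_0-\rho)$ takes a value less than $T$ on $\supp u\cap\{\rho<\rho_0\}$. Its sublevel sets below $T$ are compact there, so it attains a minimum $h_*<T$ at some point $(t_*,x_*)$. For $x$ near $x_*$, the function $u$ vanishes when
$$t<\sigma(x):=h_*-\rho(x)-\frac{\delta}{\rho_0-\rho(x)},$$
and $|d\sigma|_g>|d\rho|_g\geq1$ at $x_*$. Moreover $x_*\notin Z$, so $\cP u=0$ holds in $(-\infty,T)\times V$ for a neighborhood $V$ of $x_*$. Lemma \ref{timelike} gives $(t_*,x_*)\notin\supp u$, a contradiction. This proves \eqref{claim}.

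If $\rho_0<\ell$, then $\rho_0=\rho(x_*)<T$ for some $x_*\in Z$. But \eqref{claim} and Lemma \ref{initial} give $x_*\notin Z$. Hence $\rho_0=\ell$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{uniq1} and \ref{uniq2}]
For Theorem \ref{uniq1}, let $\rho$ be the signed distance to $\partial\Omega$ and let $\ell=\min(T,T_0)$. The set $\{\rho=T_0\}$ has measure zero, since $|d\rho|_g=1$ almost everywhere. For Theorem \ref{uniq2}, let $\rho=c_0^{-1}(R_\Omega-|x-x_0|)$ and $\ell=\min(T,c_0^{-1}R_\Omega)$. Then $|d\rho|_g=c/c_0\geq1$ away from $x_0$, and the level sets are strictly convex by \eqref{virial}. In both cases Proposition \ref{global} shows that invisible solutions vanish almost everywhere in $\{t+\rho<T\}$. The statements about $f$ follow from $f=\bar u_t|_{t=0}$.
\end{proof}

\section{Stability}

From now on $g=c^{-2}dx^2$, and we assume the following.

\begin{condition}\label{geom}
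$\Omega$ is a strictly convex (in particular, connected) domain for $g$, and $\frac12T_1<T<\infty$. Either the hypothesis of Theorem \ref{uniq1} holds, or \eqref{herglotz} holds and $T\geq c_0^{-1}D_\Omega$.
\end{condition}

We use two consequences of it. First, $f=0$ whenever $\bar u$ is invisible, by Section 3 and $T_1\geq2T_0$. Second, $c-1$ vanishes to infinite order on $\partial\Omega$, so $\Omega$ is also convex in the Euclidean sense, and a geodesic that leaves $\overline\Omega$ never returns. Since $2T>T_1$,
\begin{equation}\label{escape}
\text{each unit speed geodesic with $x(0)\in\overline\Omega$ has $x(T)\notin\overline\Omega$ or $x(-T)\notin\overline\Omega$.}
\end{equation}

\begin{theorem}\label{stab}
Under Condition \ref{geom} there is $C>0$ such that
$$\|f\|_{H^1(\Omega)}\leq C\|\Lambda_\Phi f\|_{H^1(\Sigma)}\qquad\text{for all }f\in H^1_0(\Omega).$$
\end{theorem}

\begin{remark}\label{times}
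Under \eqref{herglotz}, the results of \cite{AP} are stated for $T>D_\Omega/(\alpha c_0)$, and for twice this time if $a\neq0$. Since $c=1$ and $\nabla c=0$ on $\partial\Omega$, we have $\alpha,c_0\leq1$, and integrating \eqref{virial} gives $T_1\leq2R_\Omega/\alpha$. If $x_0\in\overline\Omega$, then $D_\Omega=R_\Omega$, so these times satisfy Condition \ref{geom}. If $x_0\notin\overline\Omega$, the inequality $\frac12T_1\leq D_\Omega/(\alpha c_0)$ invoked in \cite{AP} can fail: take $c=1$, a thin ellipse, and $x_0$ far away on its minor axis. The requirement $T>\frac12T_1$ must then be kept, because stability fails for $T<\frac12T_1$ even without attenuation \cite[\S4.2]{QSUZ}.
\end{remark}

Theorem \ref{stab} is immediate from \eqref{llt} and the second estimate below. The first one is used in Section 5.

\begin{proposition}\label{obs}
Under Condition \ref{geom}, the solutions of \eqref{ubar} and \eqref{ivp} satisfy
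$$\|f\|^2_{L^2}\leq CE^e(\bar u)\quad(f\in L^2(\Omega)),\qquad\|f\|^2_{H^1}\leq CE^e(u)\quad(f\in H^1_0(\Omega)).$$
\end{proposition}

The proof is the usual combination of a high frequency estimate with compactness and uniqueness \cite{BLR}. Without attenuation, a similar estimate from exterior data at the final time appears in \cite{NHKD}. For the damped equation, stability in time $T>\frac12T_1$ is in \cite{HN}.

\begin{proof}
We treat both cases together, writing $z=\bar u$, $j=0$ or $z=u$, $j=1$. Enclose all points within distance $T$ of $\overline\Omega$ in a large cube and identify its opposite faces. Then $z$ solves the same equation on a torus $\TT$. By Section \ref{direct},
\begin{equation}\label{low}
\sup_{0\leq t\leq T}\big(\|z(t)\|_{L^2}+\|z_t(t)\|_{H^{-1}}\big)\leq C\|f\|_{H^{j-1}} .
\end{equation}
The operator $L=(1-c^2\Delta)^{1/2}$ is self-adjoint on $L^2(\TT;c^{-2}dx)$, and is pseudodifferential of order one with principal symbol $c|\xi|$. Choose $\chi\in C^\infty(\TT)$ vanishing exactly on $\overline\Omega$. Egorov's theorem states that $e^{itL}\chi e^{-itL}$, $|t|\leq T$, is a bounded family of pseudodifferential operators of order zero, with principal symbol $\chi(x(t))$; here $x(\cdot)$ is the unit speed geodesic issued from $(x,\xi)$. For these two facts see \cite[Chapters VIII and XII]{Tay}. Define
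$$w_\pm=z_t+\tfrac a2z\pm iLz,\qquad Q_\pm(t)=e^{\pm i(t-T)L}\chi\,e^{\mp i(t-T)L}.$$
The equation $P_\Phi z=0$ gives
$$\big(\partial_t+\tfrac a2\mp iL\big)w_\pm=\big(1+\tfrac{a^2}4-b\big)z-\Phi*z\pm\tfrac i2[a,L]z .$$
The operator $Q_\pm$ commutes with $\partial_t\mp iL$, while $[a,L]$ has order $0$ and $[a,Q_\pm]$ has order $-1$. By \eqref{low}, the $L^2$ norm of $(\partial_t+\frac a2\mp iL)Q_\pm w_\pm$ is therefore at most $C\|f\|_{H^{j-1}}$ at each time. Since $\pm iL-\frac a2$ generates a group on $L^2$, Duhamel's formula yields
$$\|Q_\pm(0)w_\pm(0)\|_{L^2}\leq C\|\chi w_\pm(T)\|_{L^2}+C\|f\|_{H^{j-1}}\leq CE^e(z)^{1/2}+C\|f\|_{H^{j-1}} .$$
In the last step we wrote $\chi Lz=L(\chi z)+[\chi,L]z$ and used \eqref{low} again.

Now $w_\pm(0)=f$ if $j=0$, and $w_\pm(0)=\pm iLf-\frac a2f$ if $j=1$. So the same bound holds for $Q_\pm(0)L^jf$, and also $L^j\chi f=0$. By \eqref{escape}, the principal symbols of the three operators $Q_+(0)L^j$, $Q_-(0)L^j$ and $L^j\chi$ have no common zero. The elliptic estimate for this system gives
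\begin{equation}\label{high}
\|f\|_{H^j}\leq CE^e(z)^{1/2}+C\|f\|_{H^{j-1}} .
\end{equation}

Suppose the proposition fails, so that $E^e(z_m)\to0$ along a sequence with $\|f_m\|_{H^j}=1$. A subsequence converges in $H^{j-1}$, hence by \eqref{high} in $H^j$, to some $f\neq0$ with $E^e(z)=0$. As $z$ vanishes for large $|x|$, its Cauchy data in $\Omega^e$ vanish at $t=T$ as well as at $t=0$. Its extension by zero thus solves the free wave equation in $\RR\times\Omega^e$. The Fourier transform in $t$ solves a Helmholtz equation, so it is real analytic in $\Omega^e$. It vanishes for large $|x|$, and therefore in all of $\Omega^e$, because $\Omega$ is convex. Hence $\bar u$ is invisible and $f=0$, a contradiction.
\end{proof}

\section{Reconstruction}

We follow the energy method of \cite{SU09,SU11}, with the adjoint damping in the backward equation as in \cite{Pal,AP}. Fix $\gamma\geq0$ and a bounded kernel $\Psi$ that vanishes for $x\notin\overline\Omega$ and satisfies $\partial_t\Psi=e^{-\gamma t}\Phi$. By \eqref{ubar} and an integration by parts in the convolution, $y=e^{-\gamma t}\bar u$ solves
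\begin{equation}\label{forward}
y_{tt}-c^2\Delta y+py+Dy_t=0,\qquad y|_{t=0}=0,\qquad y_t|_{t=0}=f,
\end{equation}
where
$$p=b+a\gamma+\gamma^2-\Psi(0,\cdot),\qquad Dz=(a+2\gamma)z+\Psi*z .$$

\begin{condition}\label{diss}
At every $x$ we have $p\geq0$, and $\int_0^T(Dz)z\,dt\geq0$ for all real $z\in L^2(0,T)$.
\end{condition}

\begin{remark}\label{sign}
The choice made in \cite{AP} is $\gamma=0$ and $\Psi=-\int_t^\infty\Phi\,ds$. The proof there uses that $a\geq0$, $p\geq0$ and $\Psi$ is a positive-definite kernel, and these imply Condition \ref{diss}. The printed hypothesis $(-1)^j\partial_t^j\Phi\geq0$, $j=0,1,2$, makes $-\Psi$ positive-definite instead, and we claim nothing about $\gamma=0$ in that case. However, Condition \ref{diss} can be met for \emph{any} $a,b,\Phi$: take $\Psi=\int_0^te^{-\gamma s}\Phi\,ds$ and $\gamma$ large. Indeed, $\Psi(0,\cdot)=0$, and convolution with $\Psi$ has norm at most $T^2\|\Phi\|_\infty$ on $L^2(0,T)$.
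\end{remark}

Given the data $\bar h=\bar\Lambda_\Phi f$, put $h=e^{-\gamma t}\bar h=y|_\Sigma$, and let $\phi\in H^1(\Omega)$ solve
\begin{equation}\label{ext}
-c^2\Delta\phi+p\phi=0,\qquad\phi|_{\partial\Omega}=h(T,\cdot).
\end{equation}
This is the harmonic extension when $p=0$. Let $D^*z=(a+2\gamma)z+\int_t^T\Psi(s-t,x)z(s,x)\,ds$ be the adjoint of $D$. We solve
\begin{equation}\label{back}
\left\{\begin{array}{l}
v_{tt}-c^2\Delta v+pv-D^*v_t=0\quad\text{in }(0,T)\times\Omega,\\
v|_\Sigma=h,\qquad v|_{t=T}=\phi,\qquad v_t|_{t=T}=0,
\end{array}\right.
\end{equation}
and define the time reversal operator by $A\bar h=v_t|_{t=0}$. To see that \eqref{back} has a unique finite energy solution, write it for $w=y-v$:
$$w_{tt}-c^2\Delta w+pw-D^*w_t=-(D+D^*)y_t,\qquad w|_\Sigma=0,\qquad (w,w_t)|_{t=T}=(y(T)-\phi,\,y_t(T)).$$
After the change $t\mapsto T-t$, this is one of the problems of Section \ref{direct}.

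\begin{theorem}\label{recon}
Under Conditions \ref{geom} and \ref{diss}, the operator $K=\mathrm{Id}-A\bar\Lambda_\Phi$ has norm less than $1$ on $L^2(\Omega;c^{-2}dx)$. Consequently every $f$ in this space, and in particular every $f\in H^1_0(\Omega)$, is recovered from $\bar h=\bar\Lambda_\Phi f$ by
$$f=\sum_{m=0}^\infty K^mA\bar h .$$
\end{theorem}

\begin{proof}
Let $\|\cdot\|$ be the norm of $L^2(\Omega;c^{-2}dx)$ and $\langle\cdot,\cdot\rangle$ the inner product of $L^2((0,T)\times\Omega;c^{-2}dx\,dt)$. Put
$$E_U(z,t)=\int_U\big(|\nabla z|^2+c^{-2}pz^2+c^{-2}z_t^2\big)\,dx .$$
We have $Kf=w_t(0)$ and $w_{tt}-c^2\Delta w+pw=-Dy_t-D^*v_t$. Multiply by $2c^{-2}w_t=2c^{-2}(y_t-v_t)$ and integrate. The mixed terms cancel, and we find
$$\|Kf\|^2\leq E_\Omega(w,0)=E_\Omega(w,T)+2\langle Dy_t,y_t\rangle-2\langle Dv_t,v_t\rangle\leq E_\Omega(w,T)+2\langle Dy_t,y_t\rangle .$$
By \eqref{ext}, $\phi$ is orthogonal to $w(T)\in H^1_0(\Omega)$ for the form $\int_\Omega(|\nabla z|^2+c^{-2}pz^2)\,dx$. Hence $E_\Omega(w,T)\leq E_\Omega(y,T)$. The energy identity for \eqref{forward} in $\RR^n$ reads
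$$\|f\|^2=E_\Omega(y,T)+E_{\Omega^e}(y,T)+2\langle Dy_t,y_t\rangle+4\gamma\int_0^T\!\!\int_{\Omega^e}y_t^2\,dx\,dt .$$
Together these give $\|Kf\|^2\leq\|f\|^2-E_{\Omega^e}(y,T)$. In $\Omega^e$ we have $p=\gamma^2$ and $\bar u_t=e^{\gamma t}(y_t+\gamma y)$, so $E^e(\bar u)\leq2e^{2\gamma T}E_{\Omega^e}(y,T)$. By Proposition \ref{obs}, $\|Kf\|^2\leq(1-\delta)\|f\|^2$ for some $\delta>0$ independent of $f$. The series is the Neumann series for $(\mathrm{Id}-K)f=A\bar h$.
\end{proof}

\section*{Appendix}

\subsection*{The harmonic extension does not give a contraction}

We show that \eqref{ext} cannot be replaced by $\Delta\phi=0$, even when $a=\Phi=\gamma=\Psi=0$. Let $\Omega=B_1$ be the unit ball of $\RR^3$, let $c=1$, and let $T=9/8>\frac12T_1$. Take $b=\mu^2\beta$, where $0\leq\beta\in C_0^\infty(B_{1/4})$ equals $1$ on $B_{1/8}$. All the hypotheses of \cite[Theorem 4]{AP} hold.

Fix a nonzero radial $f\geq0$ in $C_0^\infty(\{3/4<|x|<1\})$. A signal needs time at least $1/2+3/4>T$ to travel from $\supp f$ to $\supp b$ and then to $\partial\Omega$. So $\bar h$ is the trace of the free wave. It is smooth, depends only on $t$, and is independent of $\mu$. By Kirchhoff's formula, the harmonic extension of $\bar h(T)$ is a constant $\phi>0$.

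Let $v$ solve \eqref{back} with this $\phi$. Subtracting from $v$ a fixed smooth extension of $\bar h$ that vanishes on $B_{1/4}$, we get a homogeneous Dirichlet problem whose source and Cauchy data do not depend on $\mu$. Since $-\Delta+b\geq0$, the spectral theorem bounds $\sup_t\|v(t)\|_{L^2}$ uniformly in $\mu$. Take $\psi\in C_0^\infty(B_{1/8})$ with $\int\psi=1$. Then $m(t)=\int v\psi\,dx$ satisfies
$$m''+\mu^2m=\int v\,\Delta\psi\,dx=O(1),\qquad m(T)=\phi,\qquad m'(T)=0 .$$
Therefore $\int(A\bar h)\psi\,dx=m'(0)=\phi\mu\sin(\mu T)+O(1)$. This is unbounded as $\mu\to\infty$, so $\|K\|>1$ for suitable $\mu$.

\renewcommand{\refname}{\centerline{\large\sc References}}
\end{document}
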